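\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A Freiman Theorem for MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castelnuovo's Lemma states that a long MDS code of dimension $k$ whose square
has dimension $2k-1$ is a generalised Reed--Solomon code. We prove a structure
theorem for squares of dimension up to $\frac94k-2$. If the square has dimension
$2k-1+\gamma$ with $k\geq4\gamma+4$, and the length is at least $2k+6\gamma+2$,
then after deleting at most $2\gamma$ coordinates the code has codimension at
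most $\gamma-g$ in an algebraic geometry code of genus $g\leq\gamma$. The number
$2\gamma$ is optimal. The theorem holds over every perfect field and assumes no
uniform position. For general MDS codes such a statement was known only for
$\gamma\leq1$.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns inverse theorems for products of linear codes. For
subspaces $S,T$ of $K^n$, the product $ST$ is the span of the coordinatewise
products $st$, with $s\in S$ and $t\in T$. Codes obtained by evaluating functions
on a curve of small genus have very small squares, and the problem is to decide
whether there are any other examples.

Let $C\subset K^n$ be an \emph{MDS code} of dimension $k$: no non-zero word has
more than $k-1$ zeros. Equivalently, the columns of a generator matrix form a set
$\Gamma$ of $n$ points of $\PP^{k-1}$ in linearly general position. The dimension
of $C^2$ is the number of conditions that $\Gamma$ imposes on quadrics, and the
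intersection of the quadrics through $\Gamma$ is the \emph{quadratic hull} of $C$.
If $n\geq2k-1$ we may write
\begin{equation}\label{eq:gamma}
\dim C^2=2k-1+\gamma,\qquad\gamma\geq0 .
\end{equation}
When $\gamma=0$ and $n\geq2k+1$, Castelnuovo's Lemma puts $\Gamma$ on a rational
normal curve; see \cite{mz15} for a coding version.

Larger values of $\gamma$ are the subject of two related open problems. Eisenbud
and Harris \cite{eh82,egh93} conjectured that $\Gamma$ lies on a curve of degree
at most $k-1+\gamma$ when $\gamma\leq k-4$ and $n\geq2k+2\gamma+1$, provided it
is in \emph{uniform position}, that is, all powers of $C$ are MDS. They proved
this for $\gamma=1$, a case going back to Fano. Petrakiev \cite{p08} treated
$\gamma=2,3$ in characteristic zero under the stronger assumption of symmetric
position. On the coding side, Couvreur \cite[Questions~1 and~2]{c21} asked whether
a code with an indecomposable square and $\gamma\leq k-3$ must be contained in an
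algebraic geometry code of genus at most $\gamma$, and when its hull is integral.
For MDS codes with $\gamma=1$, structure theorems were obtained recently by Li and
Yuan \cite{ly26} and by Couvreur, Tan\i sal\i{} and Z\'emor \cite{ctz26}. We
prove one in which $\gamma$ may grow linearly with $k$.

\begin{theorem}\label{thm:main}
Let $K$ be a perfect field and $C\subset K^n$ an MDS code of dimension $k$
satisfying \eqref{eq:gamma} with
\[
k\geq4\gamma+4\qquad\text{and}\qquad n\geq2k+6\gamma+2 .
\]
Then the quadratic hull of $C$ contains a geometrically integral curve $Y$,
defined over $K$ and spanning $\PP^{k-1}$, of degree $k-1+e$ with
$0\leq e\leq\gamma$, such that:
\begin{enumerate}
\item[(i)] over $\overline K$, the points of the hull outside $Y$ span a vector
space of dimension at most $2\gamma-e$;
\item[(ii)] all but at most $2\gamma$ points of $\Gamma$ are smooth points of $Y$;
\item[(iii)] the normalisation of $Y$ has genus $g\leq e$ and, once the
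exceptional coordinates of (ii) are deleted and the others rescaled, $C$ has
codimension $e-g$ in an algebraic geometry code of degree $k-1+e$ on it.
\end{enumerate}
\end{theorem}

The exceptional points cannot be avoided. We show in Section~\ref{sec:examples}
that there can be $2\gamma$ of them, and that for every $\gamma\geq2$ there can be
one even when $C^2$ is MDS. In the range of Theorem~\ref{thm:main}, this settles
Couvreur's first question for MDS codes, in the form with bounded degree studied
in \cite{ly26}. Containment may fail, but it holds after deleting $2\gamma$
coordinates, and no smaller number will do. In symmetric position a group of
semilinear maps permutes $\Gamma$ transitively. It preserves $Y$ by (i), so all
of $\Gamma$ lies on $Y$.

Theorem~\ref{thm:main} does not prove the Eisenbud--Harris conjecture. Our
position hypothesis is weaker than theirs, but we cover only a quarter of their
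range for $\gamma$ and need $4\gamma+1$ more points. We do not claim that these
two numerical bounds are optimal.

\section{Overview}

\subsection{The additive case}
Freiman \cite{f73} described the sparse subsets $A$ of $\mathbb Z/p\mathbb Z$ with
$|A+A|\leq2.4|A|-3$ in two steps. Exponential sums allow one to lift $A$ to the
integers, and there the $3k-4$ Theorem applies. The second step has a linear
counterpart in the function field $3k-4$ Theorem, conjectured in \cite{bcz18} and
proved by Couvreur and Z\'emor \cite{cz24}. We need a version of it for two
spaces, Proposition~\ref{prop:degree}. As in \cite{cz24}, its proof applies
Kneser's Theorem to a generic fibre. The main difficulty is the first step, since
a code does not come with a function field.

\subsection{The coding setting}
To two subcodes $U,B$ of $C$ we attach the scheme $X(U,B)$ cut out by the bilinear
relations between them, and the graded module $M$ presented by these relations.
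The coordinates give points of $X(U,B)$, and we want to show that they are not
isolated. To this end we shorten $U$, one coordinate at a time, and follow the
number $\nu=\dim M_2-\dim M_1$.

Initially $\nu\geq4\gamma+3$. Krull's height theorem shows that $\nu$ does not
decrease when we shorten at an isolated point. On the other hand, under a
stability condition, an inequality of Pl\"unnecke type gives
$\nu\leq2(\dim U-1+\gamma)$. A count of the degree of a determinant shows that
stability can be preserved under shortening. The process must therefore stop
while $\dim U\geq\gamma+3$, and it can only stop for lack of isolated points.
This produces a curve. As in Hamidoune's isoperimetric method \cite{h96} and
Petridis's proof of Pl\"unnecke's inequality \cite{p12}, the initial stability
comes from an extremal choice of $B$.

\subsection{Organisation of the article}
Section~\ref{sec:setup} introduces $X(U,B)$ and studies the curves it may contain.
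Section~\ref{sec:nu} proves the estimates on $\nu$, and Section~\ref{sec:curve}
combines them to find a curve for a shortened code. Section~\ref{sec:lift} lifts
this curve to $\PP^{k-1}$. Perfect fields are treated in
Section~\ref{sec:perfect} and the examples in Section~\ref{sec:examples}.

\section{Setting up the proof of Theorem~\ref{thm:main}: the scheme $X(U,B)$}
\label{sec:setup}

\subsection{Background and notation}
Until the end of Section~\ref{sec:lift}, the field $K$ is algebraically closed.
We write $\PP(V)$ for the space of lines of $V$. The dimension of a span always
means its vector space dimension. A code is \emph{decomposable} if it is the
direct sum of two non-zero codes with disjoint supports. We use two known results.
The first gathers Kneser's Theorem for codes \cite[Thm.~3.3]{mz15} and the
Cauchy--Davenport inequality \cite[Prop.~3.5]{r15}.

\begin{theorem}\label{thm:kneser}
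Let $S,T\subset K^m$ be codes of full support. If $ST$ is indecomposable, then
$\dim ST\geq\dim S+\dim T-1$. If $S$ is MDS, then
$\dim ST\geq\min(m,\dim S+\dim T-1)$.
\end{theorem}

The second is the theorem on non-commutative rank \cite{fr04,iqs17}.

\begin{theorem}\label{thm:nc}
Let $\mathcal A$ be a vector space of linear maps $V\to T$ between
finite-dimensional spaces. Suppose that $\dim T/\mathcal AV'\leq\dim V/V'$ for
every subspace $V'\subset V$. Then, for some $t\geq1$, the space
$\mathcal A\otimes M_t(K)$ contains a surjection $V\otimes K^t\to T\otimes K^t$.
\end{theorem}

This is usually stated for $\dim V=\dim T$. To reduce to that case, add to $T$ a
summand of dimension $\dim V-\dim T$, and to $\mathcal A$ all maps into it.

\subsection{Pairs of spaces}
A \emph{pair} $(U,B)$ consists of two non-zero finite-dimensional spaces and a
linear surjection $U\otimes B\to UB$ whose kernel $R$ contains no non-zero pure
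tensor. We write $u=\dim U$ and $b=\dim B$. Non-zero subspaces of $U$ and $B$
again form a pair. Since $\PP(R)$ misses the Segre variety, we have Hopf's
inequality
\begin{equation}\label{eq:hopf}
\gamma(U,B):=\dim UB-u-b+1\geq0 .
\end{equation}
Note that $\dim UB/wB=u-1+\gamma(U,B)$ for every non-zero $w\in U$. All statements
about pairs remain true with $U$ and $B$ exchanged.

Let $X(U,B)\subset\PP(U^*)\times\PP(B^*)$ be the subscheme defined by $R$.
Elements of $U$, $B$ and $UB$ give sections of $\OO(1,0)$, $\OO(0,1)$ and
$\OO(1,1)$ on it. For $z\in\PP(U^*)$ set
\[
f(z)=\dim UB/(\ker z)B .
\]
The fibre of $X(U,B)$ over $z$ is a projective space of dimension $f(z)-1$.
Indeed $X(U,B)$ is the projectivisation of the cokernel of
$R\otimes\OO(-1)\to B\otimes\OO$ on $\PP(U^*)$. If $f(z)=1$ this sheaf is cyclic
near $z$, so the first projection is a closed embedding over a neighbourhood
of~$z$.

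\begin{lemma}\label{lem:few}
Let $z_1,\dots,z_s\in U^*$ be independent, with $s<u$, and let $U'$ be their
common kernel. Then $\gamma(U',B)\leq\gamma(U,B)-\sum_i(f(z_i)-1)$. In particular,
if $u\geq\gamma(U,B)+2$, the points with $f(z)\geq2$ span a space of dimension at
most $\gamma(U,B)$.
\end{lemma}

\begin{proof}
Choose $\alpha_1,\dots,\alpha_s\in U$ dual to the $z_i$. The map
$UB/U'B\to\bigoplus_iUB/(\ker z_i)B$ sends $\alpha_iB$ onto the $i$th summand, so
it is surjective. This gives the inequality. If $\gamma(U,B)+1$ independent points
had $f\geq2$, it would contradict \eqref{eq:hopf}.
\end{proof}

For an integral subvariety $Z$ of $X(U,B)$, let $u(Z)$ and $b(Z)$ be the
dimensions of the restrictions of $U$ and $B$ to $Z$. We call $Z$
\emph{non-degenerate} if $u(Z)=u$ and $b(Z)=b$.

\begin{lemma}\label{lem:drop}
Let $U'\subset U$ and let $U''$ be the space of elements of $U'$ vanishing on $Z$.
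If $0\neq U''\neq U'$, then $\gamma(U'',B)\leq\gamma(U',B)-(b(Z)-1)$. In
particular, $u(Z)<u$ implies $b(Z)\leq\gamma(U,B)+1$.
\end{lemma}

\begin{proof}
Restriction to $Z$ kills $U''B$. As $Z$ is integral, \eqref{eq:hopf} shows that
the restriction of $U'B$ has dimension at least $\dim U'/U''+b(Z)-1$.
\end{proof}

\subsection{Curves in $X(U,B)$}
For a curve $Z\subset X(U,B)$ we denote by $\deg_UZ$ and $\deg_BZ$ the degrees of
$\OO(1,0)$ and $\OO(0,1)$ on $Z$.

\begin{proposition}\label{prop:degree}
Let $(U,B)$ be a pair with $\gamma(U,B)\leq\delta$ and $u,b\geq\delta+3$. Let
$Z\subset X(U,B)$ be a non-degenerate integral subvariety. Then $Z$ is a curve,
both projections map it birationally onto its image, and
\[
\deg_UZ\leq u-1+\delta,\qquad\deg_BZ\leq b-1+\delta .
\]
\end{proposition}

\begin{proof}
By symmetry we need only consider the first projection. By Lemma~\ref{lem:few},
$f=1$ at a general point of the image of $Z$, so a dense open subset $Z^\circ$
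embeds in $\PP(U^*)$. Let $w\in U$ be general and let $\Sigma$ be the set of its
zeros on $Z^\circ$. A general hyperplane section of a non-degenerate variety spans
the hyperplane. Hence the rational map which sends $u-1$ points of $Z^\circ$ to
the hyperplane through them is dominant, and $\Sigma$ contains $u-1$ general
points of $Z$. Therefore
\begin{equation}\label{eq:section}
\dim U|_\Sigma=u-1,\quad\dim B|_\Sigma\geq\min(b,u-1)\geq\delta+2,\quad
\dim UB|_\Sigma\leq u-1+\delta,
\end{equation}
the last because $wB$ vanishes on $\Sigma$. If $\dim Z\geq2$, then $\Sigma$ is
irreducible by Bertini's Theorem and \eqref{eq:section} contradicts
\eqref{eq:hopf}. So $Z$ is a curve and $\Sigma$ consists of $\deg_UZ$ points.

By \eqref{eq:section} and Theorem~\ref{thm:kneser}, the code $UB|_\Sigma$ is
decomposable. Two points $y\neq y'$ lie in the support of the same indecomposable
summand exactly when some subset of $\Sigma$ containing both is minimal among
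those imposing dependent conditions on $UB$. This is a constructible condition on
$(w,y,y')$. The triples with $y\neq y'$ in $Z^\circ$ and $w\in\PP(U)$ vanishing at
both form an irreducible variety of dimension $u-1=\dim\PP(U)$. So for general $w$
the condition holds for all $y\neq y'$ in $\Sigma$, or for none. Decomposability
excludes the first case. Thus $UB|_\Sigma=K^\Sigma$, and
$\deg_UZ\leq u-1+\delta$.
\end{proof}

\begin{lemma}\label{lem:off}
In the situation of Proposition~\ref{prop:degree}, suppose that $u\geq2\delta+4$
and write $\deg_UZ=u-1+e$, so that $0\leq e\leq\delta$. Let $\Omega$ be the set of
first coordinates of those $(z,\xi)\in X(U,B)$ for which $\xi$ is not on the second
projection of $Z$. Then $\Omega$ spans a space of dimension at most $2\delta-e$.
\end{lemma}

\begin{proof}
Consider independent points $z_1,\dots,z_s\in\Omega$ whose span misses the first
projection of $Z$, and let $U'$ be their common kernel. Since $f(z_i)\geq1$,
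Lemma~\ref{lem:few} gives $\gamma(U',B)\leq\delta$. The curve $Z$ maps to
$X(U',B)$, birationally because its second projection is birational, and with the
same degrees because $U'$ has no base point on $Z$. If $s=\delta-e+1$, then
$\dim U'\geq\delta+3$ and Proposition~\ref{prop:degree} gives
$u-1+e\leq u-s-1+\delta$, which is false. Hence $s\leq\delta-e$ always.

Now take such a family which is maximal. Let $(z,\xi)$ be as in the statement, with
$z$ non-zero on $U'$. By maximality there is a point $(z',\xi')\in Z$ such that $z$
and $z'$ define the same point of $\PP(U'^*)$. As $\xi\neq\xi'$, the fibre of
$X(U',B)$ over this point has $f\geq2$. By Lemma~\ref{lem:few}, the restrictions of
$\Omega$ to $U'$ span a space of dimension at most $\delta$.
\end{proof}

\subsection{Choosing the subcode $B$}
We return to the code $C$ of Theorem~\ref{thm:main} and identify $\Gamma$ with the
set of coordinates. We use the MDS property in the following form:
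\begin{equation}\label{eq:mds}
\text{a subcode of dimension $j\geq1$ vanishes on at most $k-j$ coordinates.}
\end{equation}
Since $n>2k-2$, any two non-zero subcodes of $C$ form a pair.

Choose a non-zero subcode $B$ that maximises $\dim B-\gamma(C,B)$, and set
\[
b=\dim B,\qquad\delta=\gamma(C,B),\qquad x=k-b .
\]
Comparing $B$ with $C$ gives
\begin{equation}\label{eq:delta}
x+\delta\leq\gamma,\qquad\text{and hence}\qquad b\geq4\delta+4 .
\end{equation}
Comparing it with its subcodes gives
\begin{equation}\label{eq:extremal}
\dim CB/CB'\leq2\dim B/B'\qquad\text{for all }0\neq B'\subset B .
\end{equation}
Let $\Gamma_B$ be the support of $B$. By \eqref{eq:mds} it has at least $n-x$
elements.

\section{The growth of the module of a pair}\label{sec:nu}

In this section $(U,B)$ is an arbitrary pair. Let $M$ be the graded
$\Sym U$-module generated by $B$ in degree $0$, with relations $R$. Thus $M_0=B$
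and $M_1=UB$. Set
\[
\nu(U,B)=\dim M_2-\dim M_1 .
\]

\subsection{Shortening at an isolated point}
Call $z\in\PP(U^*)$ \emph{simple} if $f(z)=1$ and the point above $z$ is isolated
in $X(U,B)$. That point need not be reduced.

\begin{proposition}\label{prop:krull}
Let $u\geq2$, let $z$ be simple and let $U'=\ker z$. Then $\nu(U',B)\geq\nu(U,B)$.
\end{proposition}

\begin{proof}
Let $r=\dim R$ and let $S$ be the kernel of $U\otimes R\to\Sym^2U\otimes B$. Define
$R'$ and $S'$ in the same way for $(U',B)$. We have
$\dim M_2=\binom{u+1}2b-ur+\dim S$. Since $f(z)=1$, we have $\dim U'B=\dim UB-1$
and $\dim R'=r-b+1$. It follows that
\begin{equation}\label{eq:diff}
\nu(U,B)-\nu(U',B)=\dim S/S'-r+(u+b-2).
\end{equation}

Choose $\alpha\in U\setminus U'$ and a basis $(\alpha_i)$ of $U'$. Send an element
$\alpha\otimes\rho+\sum\alpha_i\otimes\rho_i$ of $S$ to $\rho\in R$. The kernel of
this map is $S'$. Indeed, if $\rho=0$ and $\rho_i=\alpha\otimes\beta_i+\rho_i'$
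with $\rho_i'\in U'\otimes B$, then the coefficient of $\alpha\alpha_i$ in
$\sum\alpha_i\rho_i=0$ is $\beta_i$, so every $\rho_i$ lies in $R'$.

It remains to bound the image. Set $\alpha=1$ and let $(\OO,\mm)$ be the local
ring of $\PP(U^*)$ at $z$. Let $N$ be the submodule of $\OO\otimes B$ generated by
$R$. As $f(z)=1$, the quotient $(\OO\otimes B)/N$ is isomorphic to $\OO/J$ for a
proper ideal $J$, and a change of basis gives $N\simeq\OO^{b-1}\oplus J$. As $z$ is
simple, $J$ is $\mm$-primary. By Krull's height theorem it needs at least $u-1$
generators. Hence the surjection $R\to N/\mm N$ has rank at least $u+b-2$. Every
$\rho$ coming from $S$ lies in its kernel, because $\rho=-\sum\alpha_i\rho_i$. Thus
$\dim S/S'\leq r-(u+b-2)$, and \eqref{eq:diff} concludes the proof.
\end{proof}

\subsection{A Pl\"unnecke inequality}
Call a non-zero $w\in U$ \emph{stable} for $(U,B)$ if
\[
\dim UB/(wB+UB')\leq2\dim B/B'\qquad\text{for every subspace }B'\subset B .
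\]
Apply Theorem~\ref{thm:nc} to $V=B\oplus B$, $T=UB/wB$ and $\mathcal A=U\oplus U$.
If $B'$ is the sum of the two projections of $V'$, then $\mathcal AV'$ is the image
of $UB'$ and $V'\subset B'\oplus B'$. So for stable $w$ there are $t\geq1$ and a
$t\times2t$ matrix $L$ with entries in $U$ such that
\begin{equation}\label{eq:L}
L\colon B^{\oplus2t}\longrightarrow(UB/wB)^{\oplus t}\quad\text{is surjective.}
\end{equation}

\begin{proposition}\label{prop:plunnecke}
If $U$ contains a stable element, then $\nu(U,B)\leq2(u-1+\gamma(U,B))$.
\end{proposition}

\begin{proof}
Let $w$ be stable and $\overline M=M/wM$. Multiplication by $U$ commutes with $L$,
so \eqref{eq:L} gives
\[
\overline M_2^{\oplus t}=U\cdot\overline M_1^{\oplus t}
=U\cdot L(B^{\oplus2t})=L(\overline M_1^{\oplus2t}).
\]
Hence $\nu(U,B)\leq\dim\overline M_2\leq2\dim\overline M_1$.
\end{proof}

\subsection{Preserving stability}
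Both lemmas below use the fact that a determinant vanishes to order at least $c$
wherever its matrix has corank at least $c$.

\begin{lemma}\label{lem:inherit}
Suppose that $u\geq\gamma(U,B)+2$. Let $z_1,\dots,z_{u-1}$ be independent with
$f(z_i)\geq1$, and suppose that their common kernel is spanned by a stable $w$.
Then, for some $i$, we have $f(z_i)=1$ and $w$ is stable for $(\ker z_i,B)$.
\end{lemma}

\begin{proof}
Choose $\alpha_i\in U$ dual to the $z_i$. Modulo $w$, the matrix in \eqref{eq:L} is
$\sum\alpha_iL_i$ with scalar matrices $L_i$. Regard their entries as variables.
Some maximal minor $\Delta$ of the map \eqref{eq:L} is then a non-zero polynomial
of degree $t(u-1+\gamma(U,B))$.

Fix $i$ and let $U'=\ker z_i$. When $L_i=0$ the image lies in
$(U'B/wB)^{\oplus t}$, and modulo $U'B'$ the map factors through
$(B/B')^{\oplus2t}$. So for every $B'$ its cokernel has dimension at least
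\[
t\bigl(f(z_i)+\dim U'B/(wB+U'B')-2\dim B/B'\bigr).
\]
If the conclusion fails for $i$, this is at least $2t$ for a suitable $B'$, and
every monomial of $\Delta$ has degree at least $2t$ in the entries of $L_i$. If it
fails for all $i$, then $2(u-1)\leq u-1+\gamma(U,B)$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem:pencil}
If a two-dimensional space $W\subset U$ contains a stable element, then at most
$b$ points of $\PP(W)$ are not stable.
\end{lemma}

\begin{proof}
Let $w\in W$ be stable and fix $L$ as in \eqref{eq:L}. For $w'\in W$ consider
\[
(w',L)\colon B^{\oplus t}\oplus B^{\oplus2t}\longrightarrow(UB)^{\oplus t}.
\]
For $w'=w$ it is surjective and its first block is injective. So it has a maximal
minor which uses all the columns of the first block and is a non-zero form of
degree $bt$ in $w'$. If $w'$ is not stable, the cokernel has dimension at least
$t$, so $w'$ is a root of multiplicity at least $t$.
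\end{proof}

\section{Finding a curve for a shortened code}\label{sec:curve}

Let $B,b,\delta,x$ be as chosen at the end of Section~\ref{sec:setup}. For
$I\subset\Gamma$ with $|I|<k$, let $C_I$ be the subcode of words vanishing on $I$.
It has dimension $k-|I|$. For $q\in\Gamma_B\setminus I$, evaluation at $q$ defines
a point $(z_q,\xi_q)$ of $X(C_I,B)$, so $f(z_q)\geq1$. We say that $q$ lies on a
subvariety when this point does, and that $q$ is simple when $z_q$ is.

\begin{proposition}\label{prop:curve}
There is a set $I\subset\Gamma_B$ such that $U=C_I$ has dimension
$u\geq\delta+3$, satisfies $\gamma(U,B)=\delta$, and $X(U,B)$ contains a
non-degenerate integral curve.
\end{proposition}

The rest of this section proves the proposition.

\subsection{A maximal shortening}
Call $I\subset\Gamma_B$, with $|I|<k$, \emph{admissible} if $U=C_I$ satisfies:
\begin{enumerate}
\item[(a)] $\gamma(U,B)=\delta$;
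\item[(b)] $\nu(U,B)\geq4\delta+3$;
\item[(c)] for some set $P\subset\Gamma_B\setminus I$ of $u-1$ coordinates, a
generator $w$ of $C_{I\cup P}$ is stable for $(U,B)$.
\end{enumerate}
The empty set is admissible. For (b), note that $M_2$ surjects onto the code
$C(CB)$. Theorem~\ref{thm:kneser}, applied on $\Gamma_B$, gives
\[
\nu(C,B)\geq\min(k-1,\ n-x-\dim CB)=\min(k-1,\ n-2k+1-\delta)\geq4\delta+3 .
\]
For (c), every non-zero $w\in C$ is stable. This follows from \eqref{eq:extremal}
when $B'\neq0$, and from $k-1+\delta\leq2b$ when $B'=0$.

Fix an admissible set $I$ of maximal size, and let $U=C_I$. By
Proposition~\ref{prop:plunnecke} we have $4\delta+3\leq2(u-1+\delta)$, so
$u\geq\delta+3$.

\begin{lemma}\label{lem:many}
At least $n-2k+2$ elements of $\Gamma_B\setminus I$ are not simple for $(U,B)$.
\end{lemma}

\begin{proof}
Choose $P$ in (c) with as many simple elements as possible. By
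Lemma~\ref{lem:inherit} there is $p\in P$ such that $f(z_p)=1$ and $w$ is stable
for $(C_{I\cup\{p\}},B)$. So $I\cup\{p\}$ satisfies (a) and (c). If $p$ were simple
it would also satisfy (b), by Proposition~\ref{prop:krull}. Hence $p$ is not
simple.

Let $P'=P\setminus\{p\}$ and $W=C_{I\cup P'}$. Each
$q\in\Gamma_B\setminus(I\cup P')$ is a zero of a unique $w_q\in\PP(W)$, and the
$w_q$ are distinct by \eqref{eq:mds}. If $w_q$ is stable then $q$ is not simple,
since otherwise $P'\cup\{q\}$ would be a better choice than $P$. By
Lemma~\ref{lem:pencil}, this accounts for at least $(n-x)-(k-2)-b=n-2k+2$ elements.
\end{proof}

\subsection{Degenerate components}
By Lemma~\ref{lem:few} and \eqref{eq:mds},
\begin{equation}\label{eq:double}
\text{at most $\delta$ elements $q\in\Gamma_B\setminus I$ have $f(z_q)\geq2$.}
\end{equation}
Every other non-simple element lies on an irreducible component $Z$ of $X(U,B)$
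with $u(Z)\geq2$. We bound the number of elements on components with
$2\leq u(Z)<u$. For these, $b(Z)\leq\delta+1$ by Lemma~\ref{lem:drop}. There are
two kinds.

Let $Z_1,Z_2,\dots$ be those with $b(Z)\leq3(u(Z)-1)$, and let $B_i$ be the
subspace of $B$ vanishing on $Z_1,\dots,Z_i$. We claim that $B_i\neq0$ and
\[
\dim B/B_i\leq3\bigl(\delta-\gamma(U,B_i)\bigr)\leq3\delta .
\]
If this holds for $i-1$, then $\dim B_i\geq b-3\delta-(\delta+1)>0$ by
\eqref{eq:delta}. If $B_i\neq B_{i-1}$, Lemma~\ref{lem:drop} with the two spaces
exchanged shows that $\gamma(U,\cdot)$ drops by at least
$u(Z_i)-1\geq\frac13\dim B_{i-1}/B_i$. This proves the claim. By \eqref{eq:mds},
these components carry at most $x+3\delta$ elements.

The components of the second kind satisfy $\delta\geq b(Z)-1\geq3(u(Z)-1)\geq
\frac32u(Z)$. Let $U_i$ be the subspace of $U$ vanishing on the first $i$ of them.
The same induction gives $U_i\neq0$ and
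$\dim U/U_i\leq\frac23(\delta-\gamma(U_i,B))$. Here the non-vanishing follows from
$\dim U_i\geq u-\frac23\delta-(\frac13\delta+1)>0$. So these components carry at
most $\frac23\delta$ elements of $\Gamma_B\setminus I$.

Together with \eqref{eq:double}, we have accounted for at most
$x+\frac{14}3\delta\leq5\gamma<n-2k+2$ elements. By Lemma~\ref{lem:many}, some
component $Z$ has $u(Z)=u$. As $u>\delta+1$, Lemma~\ref{lem:drop} with the two
spaces exchanged gives $b(Z)=b$. Finally $Z$ is a curve by
Proposition~\ref{prop:degree}. This proves Proposition~\ref{prop:curve}.

\section{From Proposition~\ref{prop:curve} to a proof of Theorem~\ref{thm:main}:
lifting the curve}\label{sec:lift}

\subsection{Counting the points on the curve}
Let $I$, $U$ and the curve $Z$ be given by Proposition~\ref{prop:curve}. Write
$\deg_BZ=b-1+e'$, and let $\Gamma_Z$ be the set of $q\in\Gamma_B\setminus I$ lying
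on $Z$. Apply Lemma~\ref{lem:off} with the two spaces exchanged. It gives a subcode
of $B$ of dimension at least $b-2\delta+e'$ which vanishes at every $q$ for which
$z_q$ is not on the first projection of $Z$. This subcode also vanishes outside
$\Gamma_B$, and it has at most $x+2\delta-e'$ zeros. If $z_q$ is on the first
projection of $Z$ and $f(z_q)=1$, then $q\in\Gamma_Z$. With \eqref{eq:double} we
obtain
\begin{equation}\label{eq:onZ}
|\Gamma_Z|\geq n-(k-u)-x-3\delta+e' .
\end{equation}

\subsection{Extending $C$ to the curve}
Choose $J\subset\Gamma_Z$ with $|J|=u-\delta-3$, and let $U_0=C_{I\cup J}$, of
dimension $\delta+3$. For $p\in I$, choose $\alpha_p\in C$ vanishing on
$(I\cup J)\setminus\{p\}$ but not at $p$. Then $C=U\oplus\bigoplus_pK\alpha_p$. Let
$B_p$ be the hyperplane of $B$ of words vanishing at $p$.

Evaluation $CB\to K^I$ is surjective, and $\dim CB/UB=|I|$ because
$\gamma(U,B)=\delta$. So $UB$ consists of all the words of $CB$ that vanish on $I$.
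In particular $\alpha_pB_p\subset UB$. For $\beta\in B_p$, let $\varphi_p(\beta)$
be the section of $\OO_Z(1,1)$ defined by $\alpha_p\beta$.

\begin{lemma}\label{lem:lift}
There is a rational section $a_p$ of $\OO_Z(1,0)$ such that
$\varphi_p(\beta)=a_p\beta$ for all $\beta\in B_p$.
\end{lemma}

\begin{proof}
Let $\sum v_i\beta_i=0$ be a relation in $K^n$, with $v_i\in U_0$ and
$\beta_i\in B_p$. Consider the section $\sigma=\sum v_i\varphi_p(\beta_i)$ of
$\OO_Z(2,1)$. Its value at $q\in\Gamma_Z$ is
$\alpha_p(q)\sum v_i(q)\beta_i(q)=0$. At the points of $J$ both factors of every
term vanish. By \eqref{eq:onZ}, the number of zeros of $\sigma$ on the
normalisation of $Z$, with multiplicities, is at least
\[
|\Gamma_Z|+|J|\geq n-k+2u-x-4\delta-3+e' .
\]
By Proposition~\ref{prop:degree}, the degree of $\OO_Z(2,1)$ is at most
$2(u-1+\delta)+b-1+e'$. The difference between these bounds is $n-2k-6\delta>0$,
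so $\sigma=0$.

Let $y$ be a general point of $Z$ and $z$ its image in $\PP(U_0^*)$. We have just
shown that $\xi\colon\beta\mapsto\varphi_p(\beta)(y)$ is a linear form on $B_p$
such that $z\otimes\xi$ kills all the relations of $(U_0,B_p)$. The non-zero form
$\beta\mapsto\beta(y)$ has the same property. Lemma~\ref{lem:few} gives first
$\gamma(U_0,B)\leq\delta$, whence $\gamma(U_0,B_p)\leq\delta+1$, and then $f(z)=1$
for the pair $(U_0,B_p)$. So the two forms are proportional, which means that
$\varphi_p(\beta)/\beta$ does not depend on $\beta\neq0$.
\end{proof}

Extend the restriction map on $U$ to a linear map $\theta$ from $C$ to the rational
sections of $\OO_Z(1,0)$, by setting $\theta(\alpha_p)=a_p$. A relation of $(C,B)$
has the form $\sum_p\alpha_p\beta_p+\sum_iv_i\beta_i'=0$ with $v_i\in U$.
Evaluating at $p$ shows that $\beta_p\in B_p$. So every term lies in $UB$, and
restriction to $Z$ gives
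$\sum_p\theta(\alpha_p)\beta_p+\sum_i\theta(v_i)\beta_i'=0$.

Therefore $\theta$ and $B$ define a rational map from $Z$ onto a curve
$Z'\subset X(C,B)$. Since $b(Z')=b>\delta+1$, this curve is non-degenerate by
Lemma~\ref{lem:drop}. Let $Y\subset\PP(C^*)=\PP^{k-1}$ be its first projection. By
Proposition~\ref{prop:degree}, $\deg Y=k-1+e$ with $0\leq e\leq\delta\leq\gamma$.

\subsection{End of the proof}
Apply Lemma~\ref{lem:off} to $Z'$, with $B$ as the first space. Together with
\eqref{eq:mds}, it shows that at most $x+2\delta\leq2\gamma$ points of $\Gamma$ are
off $Y$. As $n-2\gamma>2\deg Y$, every quadric through $\Gamma$ contains $Y$.

If $z$ is a point of the hull, then $(z,z)\in X(C,C)$. Lemma~\ref{lem:off} for the
pair $(C,C)$ and the diagonal copy of $Y$ now gives (i).

By (i) and \eqref{eq:mds}, at most $2\gamma-e$ points of $\Gamma$ are off $Y$.
Suppose that $e+1$ points of $\Gamma$ were singular on $Y$. The linear forms
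through them would give $k-e-1$ independent sections of a line bundle of degree at
most $\deg Y-2(e+1)=k-e-3$ on the normalisation, which is impossible. This proves
(ii).

Let $D$ be a divisor in the hyperplane class of the normalisation, with support
disjoint from the smooth points in (ii). Up to rescaling, $C$ restricted to these
points is the evaluation of a $k$-dimensional subspace of the Riemann--Roch space
$\mathcal L(D)$. Evaluation is injective on $\mathcal L(D)$, since
$n-2\gamma>\deg D$. We finish as in \cite{cz24}. Because $\deg D<2k-2$, Clifford's
Theorem shows that $D$ is non-special, so $k\leq\dim\mathcal L(D)=k+e-g$. This
proves (iii), and Theorem~\ref{thm:main} for algebraically closed fields.

\section{Descending to a perfect field}\label{sec:perfect}

Extension of scalars to $\overline K$ preserves the MDS property and $\dim C^2$,
and commutes with forming the hull. By (i), $Y$ is the only integral curve in the
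hull that spans $\PP^{k-1}$. It is therefore invariant under
$\mathrm{Gal}(\overline K/K)$, and it is defined over $K$ because $K$ is perfect.
The smooth points in (ii) are rational points of its normalisation. By weak
approximation $D$ can be chosen over $K$, and neither $g$ nor $\dim\mathcal L(D)$
changes under extension of constants \cite[Thm.~3.6.3]{s09}. This completes the
proof of Theorem~\ref{thm:main}.

\section{The exceptional points}\label{sec:examples}

Let $k,n,\gamma$ satisfy the inequalities of Theorem~\ref{thm:main}, and let $K$ be
infinite or a sufficiently large finite field. We use the fact that independent
points, together with general points of a curve spanning the ambient space, are in
linearly general position.

\subsection{The bound $2\gamma$ is attained}
Take a rational normal curve in $\PP^{k-1}$ and $\gamma$ general secant lines. Let
$\Gamma$ consist of two general points on each line and $n-2\gamma$ general points
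on the curve. The resulting code is MDS. A quadric containing the curve and one
more point of each line contains $\Gamma$, so $\dim C^2\leq2k-1+\gamma$. The curve
lies in the hull by B\'ezout's Theorem, so it is the curve $Y$. Exactly $2\gamma$
points are off it, and (ii) then forces $\dim C^2=2k-1+\gamma$.

\subsection{An MDS square does not remove them}
Li and Yuan \cite[Thm.~1.3]{ly26} showed that for $\gamma\geq2$ the hull can be the
union of a rational curve and a tangent line. We put one point on such a line. Let
$\gamma\geq2$ and let $S$ be spanned by the monomials $t^a$ with
\[
a\in\{0,1\}\cup[\gamma+1,\,k+\gamma-2].
\]
Then $\dim S=k$. The exponents occurring in $S^2$ form the set
$\{0,1,2\}\cup[\gamma+1,\,2k+2\gamma-4]$, so $\dim S^2=2k-1+\gamma$. For general
$t_1,\dots,t_{n-1}$ set
\[
C=\{(s(t_1),\dots,s(t_{n-1}),s'(0))\ :\ s\in S\}.
\]
For $s_1,s_2\in S$, the product $s_1'(0)s_2'(0)$ is the coefficient of $t^2$ in
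$s_1s_2$. So $C^2$ is obtained from $S^2$ by $n-1$ general evaluations and one
non-zero linear form. Hence $C$ and $C^2$ are both MDS, and \eqref{eq:gamma} holds.

The monomial curve defined by $S$ lies in the hull, so it is $Y$. It does not
contain the last point $(0:1:0:\dots:0)$ of $\Gamma$. If $C$ were contained in an
algebraic geometry code of degree less than $n/2$, of any genus, then $\Gamma$
would lie on an integral curve of degree less than $n/2$. This curve would lie in
the hull and so would equal $Y$ by (i), a contradiction. For $\gamma=1$, by
contrast, an MDS square forces all of $\Gamma$ onto an integral curve of degree $k$
\cite[Thm.~1.1]{ly26}.

\begin{thebibliography}{BCZ18}

\bibitem[BCZ18]{bcz18} C.~Bachoc, A.~Couvreur and G.~Z\'emor, Towards a function
field version of Freiman's Theorem, \emph{Algebraic Combinatorics} 1 (2018).

\bibitem[Cou21]{c21} A.~Couvreur, How arithmetic and geometry make error
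correcting codes better, arXiv:2110.11282.

\bibitem[CTZ26]{ctz26} A.~Couvreur, N.~Tan\i sal\i{} and G.~Z\'emor, Inverse
theorems for MDS codes with small Schur squares, arXiv:2612.22790.

\bibitem[CZ24]{cz24} A.~Couvreur and G.~Z\'emor, Freiman's $3k-4$ Theorem for
function fields, arXiv preprint, 2024.

\bibitem[EGH93]{egh93} D.~Eisenbud, M.~Green and J.~Harris, Higher Castelnuovo
theory, \emph{Ast\'erisque} 218 (1993).

\bibitem[EH82]{eh82} J.~Harris, with the collaboration of D.~Eisenbud,
\emph{Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem[FR04]{fr04} M.~Fortin and C.~Reutenauer, Commutative/noncommutative rank
of linear matrices and subspaces of matrices of low rank, \emph{S\'em. Lothar.
Combin.} 52 (2004).

\bibitem[Fre73]{f73} G.~A.~Freiman, \emph{Foundations of a structural theory of
set addition}, Amer. Math. Soc., 1973.

\bibitem[Ham96]{h96} Y.~O.~Hamidoune, An isoperimetric method in additive theory,
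\emph{J. Algebra} 179 (1996).

\bibitem[IQS17]{iqs17} G.~Ivanyos, Y.~Qiao and K.~V.~Subrahmanyam, Non-commutative
Edmonds' problem and matrix semi-invariants, \emph{Comput. Complexity} 26 (2017).

\bibitem[LY26]{ly26} Y.~Li and P.~Yuan, Quadratic hulls of MDS arcs and the
Ball--Pepe projection conjecture, arXiv:2612.14978.

\bibitem[MZ15]{mz15} D.~Mirandola and G.~Z\'emor, Critical pairs for the product
Singleton bound, \emph{IEEE Trans. Inform. Theory} 61 (2015).

\bibitem[Pet08]{p08} I.~Petrakiev, A step in Castelnuovo theory via Gr\"obner
bases, \emph{J. Reine Angew. Math.} 619 (2008).

\bibitem[Pet12]{p12} G.~Petridis, New proofs of Pl\"unnecke-type estimates for
product sets in groups, \emph{Combinatorica} 32 (2012).

\bibitem[Ran15]{r15} H.~Randriambololona, On products and powers of linear codes
under componentwise multiplication, \emph{Contemp. Math.} 637 (2015).

\bibitem[Sti09]{s09} H.~Stichtenoth, \emph{Algebraic function fields and codes},
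second edition, Springer, 2009.

\end{thebibliography}

\end{document}
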